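\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}

\begin{document}

\title[Singular integrals associated to hypersurfaces]
{Singular Integrals Associated to Hypersurfaces:\\ A Short Proof of the $L^2$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wainger, Wright and Ziesler determined the Calder\'on-Zygmund kernels $K$ and
the convex functions $\psi$ of finite type for which the singular integral
along the graph of $\varphi\circ\psi$ is bounded on $L^2$ for every $C^1$
function $\varphi$. We give a short, self-contained proof of their
characterization. It rests on one integration by parts along the level sets of
$\psi$, and uses no normal form for $\psi$.
\end{abstract}
\maketitle

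\section{Introduction}

This note gives a short proof of the main result of Wainger, Wright and Ziesler
\cite{WWZ}. Let $n\ge3$ and $d=n-1$, and let $S$ be the unit sphere in $\R^d$.
Let $K$ be smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $-d$, with
$\int_S K\,d\omega=0$. For $f\in C^1_c(\R^n)$ put
$$
Hf(x)=\lim_{\epsilon\to0}\int_{\epsilon\le|t|\le1}f(x-\Gamma(t))K(t)\,dt,
\qquad \Gamma(t)=\bigl(t,\varphi(\psi(t))\bigr).
$$
Here $\varphi$ is a real $C^1$ function with $\varphi(0)=0$, and $\psi$ is
smooth and convex near the closed unit ball, with $\psi(0)=0$ and
$\nabla\psi(0)=0$. We assume that $\psi$ is of finite type. We use this only at
the origin: for $w\ne0$, the function $s\mapsto\psi(sw)$ does not vanish to
infinite order at $s=0$.

The classical theory \cite{St} applies when $\Gamma$ is smooth and its
derivatives at $0$ span $\R^n$, which need not be so here. Nevertheless, for
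$\psi(t)=|t|^2$ the operator $H$ is bounded on $L^2$ whatever $\varphi$ is
\cite{KWWZ}. For general $\psi$ the answer depends on the subspace
$$
E=\{w\in\R^d:\psi(sw)=O(s^{\ell+1})\text{ as }s\to0\},
$$
where $\ell$ is the least integer for which this set is not all of $\R^d$.
(In \cite{WWZ} these are called $E_{\ell_0}$ and $\ell_0$.) The
characterization consists of Theorems 1 and 2 of \cite{WWZ}.

\begin{theorem}\label{t1}
Suppose $E$ has codimension at least $2$. Then $H$ is bounded on $L^2(\R^n)$
for every $C^1$ function $\varphi$ with $\varphi(0)=0$.
\end{theorem}

\begin{theorem}\label{t2}
Suppose $E$ is the hyperplane orthogonal to $v\neq0$. Then $H$ is bounded on
$L^2(\R^n)$ for every $C^1$ function $\varphi$ with $\varphi(0)=0$ if and only
if
\begin{equation}\label{cancel}
\int_{v\cdot t\ge0,\ A\le|t|\le B}K(t)\,dt=0\qquad\text{whenever }0<A<B.
\end{equation}
\end{theorem}

\begin{remarks}\
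\begin{itemize}
\item[(1)] The bounds we obtain are uniform in $\varphi$ and in the truncation
$\epsilon$. As in \cite{WWZ}, they persist if $K(t)$ is multiplied by any
bounded Borel function of $\psi(t)$.
\item[(2)] When \eqref{cancel} fails, we construct a $C^\infty$ function
$\varphi$ for which $H$ is unbounded.
\item[(3)] Convexity is used only to obtain two facts about the leading Taylor
term $P$ of $\psi$: it is nonnegative, and it is a multiple of
$(v\cdot t)^\ell$ exactly when $E=v^\perp$. The proof therefore covers every
smooth $\psi$ of finite type at $0$ with $P\ge0$. In that generality
Theorem~\ref{t2} applies if $P$ is a multiple of $(v\cdot t)^\ell$, and
Theorem~\ref{t1} applies otherwise.
\end{itemize}
\end{remarks}

The proof in \cite{WWZ} begins with Schulz's normal form \cite{Sc} and solves
the equation $\psi=\lambda^\ell$ for one of the variables. For
Theorem~\ref{t2}, the mixed derivatives of the solution are then estimated by
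induction, and the terms of its Taylor expansion are removed from the phase one
after another by van der Corput's lemma. None of these steps is needed here.
We work with the functions
\begin{equation}\label{F}
F_{jk}=\xi_k\,\partial_j\psi-\xi_j\,\partial_k\psi ,
\end{equation}
which are derivatives of the phase $\xi\cdot t$ along the level sets of $\psi$.
Their Taylor coefficients single out a radius $R=R(\xi)$. For $|t|\ge R$ one
integration by parts suffices, whatever the codimension of $E$. For $|t|\le R$
the factor $e^{i\xi\cdot t}$ is essentially constant in Theorem~\ref{t1}. In
Theorem~\ref{t2} it is, by Rolle's theorem, essentially a function of $\psi$ on
each side of $E$.

Several ingredients come from earlier work. Bounded radial factors in singular
integrals go back to R.~Fefferman \cite{Fe}, and summing decay estimates over
dyadic shells is the method of \cite{DR}. Playing integration by parts against
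a sublevel set estimate is the usual way to prove van der Corput's lemma
\cite{St}. Rescaled Taylor coefficients are a standard measure of finite type;
see \cite{BNW}. The polynomial inequality \eqref{RS} is due to Ricci and Stein
\cite{RS}. The reduction of the codimension one case to a Hilbert transform
along a plane curve is from \cite{WWZ}, and our Lemma~\ref{curve} plays the
part of formulas (4.1) and (4.2) there. That nearly linear stretches of a curve
obstruct boundedness is known from \cite{NVWW}. We do not treat the
supplementary Theorems 3--5 of \cite{WWZ}, or the $L^p$ theory, for which see
\cite{SWWZ}.

Section 2 illustrates the radius $R$ and is not used later. Theorem~\ref{t1} is
proved in section 3 and Theorem~\ref{t2} in section 4. The appendix contains a
proof of \eqref{RS}.

\section{Special cases}

Consider the two model functions of \cite{WWZ}. Both have $\ell=2$, and $R$ is
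then the radius at which the functions $F_{jk}$ reach size $1$.

For $\psi=t_1^2+t_2^2+t_3^4$, where $E$ has codimension $2$, they are
$$
2\xi_2t_1-2\xi_1t_2,\qquad 2\xi_3t_1-4\xi_1t_3^3,\qquad
2\xi_3t_2-4\xi_2t_3^3 .
$$
On $|t|\le\rho\le1$ their size is comparable to $\rho|\xi|$. So
$R\sim\min(1,|\xi|^{-1})$, and $e^{i\xi\cdot t}$ does not oscillate on
$|t|\le R$.

For $\psi=t_1^2+t_2^4+t_3^4$, where $E$ has codimension $1$, they are
$$
2\xi_2t_1-4\xi_1t_2^3,\qquad 2\xi_3t_1-4\xi_1t_3^3,\qquad
4\xi_3t_2^3-4\xi_2t_3^3 .
$$
The size is now $\rho(|\xi_2|+|\xi_3|)+\rho^3|\xi_1|$, so
$$
R\sim\min\bigl(1,\ (|\xi_2|+|\xi_3|)^{-1},\ |\xi_1|^{-1/3}\bigr).
$$
This is the truncation reached in section 2 of \cite{WWZ} after a series of
approximations. Here $e^{i\xi\cdot t}$ may oscillate on $|t|\le R$, but it does
so across the level sets of $\psi$, where $\varphi$ can undo the oscillation.
This is why each half-space needs its own cancellation.

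\section{Proof of Theorem \ref{t1}}

The codimension of $E$ is arbitrary until the last paragraph of this section.
The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $K$ and
$\psi$. For $\xi\in\R^d$ and a Borel function $b$ on $\R$ with $|b|\le1$, write
$$
m(A,B)=\int_{A\le|t|\le B}b(\psi(t))\,e^{i\xi\cdot t}K(t)\,dt,
\qquad 0<A\le B\le1 .
$$
If $b=e^{i\gamma\varphi}$, then $m(\epsilon,1)$ is the multiplier of the
truncated operator at the point $-(\xi,\gamma)$. By Plancherel's theorem and
Fatou's lemma, the positive assertions of both theorems follow once we show
\begin{equation}\label{goal}
|m(\epsilon,1)|\le C\qquad\text{for all } b,\ \xi,\ \epsilon .
\end{equation}

The integer $\ell\geq 2$ is the order of vanishing of $\psi$ at $0$. If $P$ is
the Taylor term of degree $\ell$, then
\begin{equation}\label{taylor}
\psi=P+O(|t|^{\ell+1}),\qquad \nabla\psi=\nabla P+O(|t|^{\ell}),\qquad
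E=\{P=0\}.
\end{equation}
The functions $\psi_\rho(t)=\rho^{-\ell}\psi(\rho t)$ tend to $P$ as
$\rho\to0$. Hence $P$ is convex and nonnegative, and $\ell$ is even.

We need one fact about polynomials. If $q$ has degree at most $M$, where
$M\ge1$, and has a coefficient of modulus at least $1$, then
\begin{equation}\label{RS}
\int_{|t|\le2}|q(t)|^{-1/(2M)}\,dt\le C_{d,M}.
\end{equation}
Applied to a multiple of $P$, this shows by homogeneity that $P>0$ almost
everywhere on $S$ and that $\log P\in L^1(S)$.

We now define $R$. The functions \eqref{F} satisfy
\begin{equation}\label{id}
(\xi\cdot w)\,\partial_j\psi-\xi_j\,(w\cdot\nabla\psi)=\sum_kF_{jk}\,w_k,
\qquad w\in\R^d ,
\end{equation}
and their Taylor series at $0$ have no terms of degree less than $\ell-1$. For
$\nu\ge1$ let $a_\nu(\xi)$ be the largest modulus of a Taylor coefficient of
degree $\ell-2+\nu$ of any $F_{jk}$. Each $a_\nu$ is a seminorm in $\xi$.

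Suppose all the $a_\nu$ vanished at some $\xi\ne0$. Choose $j$ with
$\xi_j\ne0$, and choose $w\ne0$ orthogonal to $\xi$. By \eqref{id},
$w\cdot\nabla\psi$ vanishes to infinite order at $0$. So does $\psi(sw)$,
contrary to the finite type condition. The decreasing subspaces
$\{a_1=\dots=a_L=0\}$ therefore reach $\{0\}$, and we can fix $L$ such that
\begin{equation}\label{norm}
\max_{1\le\nu\le L}a_\nu(\xi)\ge c|\xi| .
\end{equation}
Set
$$
N(\rho)=\max_{1\le\nu\le L}a_\nu(\xi)\rho^\nu,\qquad
R=\max\{\rho\in(0,\tfrac12]:N(\rho)\le1\}.
$$
The quotient $N(\rho)/\rho$ is nondecreasing, and $N(R)=1$ unless $R=\frac12$.
Hence
\begin{equation}\label{growth}
N(\rho)\le\rho/R\quad(0<\rho\le R),\qquad
N(\rho)\ge\rho/R\quad(R<\rho\le\tfrac12).
\end{equation}
For $0<\rho\le\frac12$, Taylor's formula gives
\begin{equation}\label{scaled}
\rho^{2-\ell}F_{jk}(\rho t)=N(\rho)\bigl(q_{jk}(t)+O(\rho)\bigr)
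\qquad\text{in }C^1(\{|t|\le2\}).
\end{equation}
Here the $q_{jk}$ are polynomials of degree at most $M=\ell-2+L$, and the
largest of all their coefficients has modulus $1$. Indeed, the Taylor remainder
is $O(|\xi|\rho^{L+1})$, while $N(\rho)\ge c|\xi|\rho^L$ by \eqref{norm}.

The first lemma disposes of the region $|t|\ge R$.

\begin{lemma}\label{outer}
If $R\le A\le1$, then $|m(A,1)|\le C$.
\end{lemma}

\begin{proof}
Take a smooth $\chi\ge0$, supported in $\frac12\le|t|\le2$, with
$\sum_{j\in\mathbb Z}\chi(2^jt)=1$ for $t\ne0$. Put $K_0=\chi K$. The integral
of $|K|$ over a dyadic shell is constant, so
$$
m(A,1)=\sum_\rho J(\rho)+O(1),\qquad
J(\rho)=\int b(\psi(\rho t))\,e^{i\rho\xi\cdot t}K_0(t)\,dt,
$$
where $\rho$ runs over the powers of $2$ in $(A,\frac12]$.

Fix such a $\rho$ and write $N=N(\rho)$, so that $N\ge1$. Choose $j,k$ such
that $q=q_{jk}$ has a coefficient of modulus $1$, and let
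$$
X=(\partial_j\psi_\rho)\,\partial_k-(\partial_k\psi_\rho)\,\partial_j .
$$
This vector field is bounded on $|t|\le2$, uniformly in $\rho$. It has
divergence zero and annihilates $\psi_\rho$. Consequently
\begin{equation}\label{parts}
\int b(\psi(\rho t))\,Xg(t)\,dt=0
\end{equation}
for all smooth $g$ supported in $|t|\le2$. For $b\in C^1$ this holds because
the integrand is a divergence. It follows that the image of the measure
$Xg\,dt$ under $t\mapsto\psi(\rho t)$ is zero, which gives \eqref{parts} for
every $b$.

By \eqref{scaled}, $X(\rho\xi\cdot t)=Nf$, where $f$ is real, $f=q+O(\rho)$,
and $|f|+|\nabla f|\le C$ on $|t|\le2$. Take
$$
\sigma=N^{-1/2}+\rho,\qquad
g=\frac{e^{i\rho\xi\cdot t}}{iN}\,\frac{K_0f}{f^2+\sigma^2}.
$$
Then
$$
e^{i\rho\xi\cdot t}K_0-Xg=e^{i\rho\xi\cdot t}
\left[\frac{\sigma^2K_0}{f^2+\sigma^2}
-\frac1{iN}\,X\Bigl(\frac{K_0f}{f^2+\sigma^2}\Bigr)\right].
$$
The right side is at most $C(\sigma^2+N^{-1})/(f^2+\sigma^2)$ in modulus. Also
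$N^{-1}\le\sigma^2$ and $|q|\le|f|+C\sigma$. With $\delta=1/(2M)$, we obtain
from \eqref{parts} and \eqref{RS}
$$
|J(\rho)|\le C\int_{|t|\le2}\frac{\sigma^2}{q^2+\sigma^2}\,dt
\le C\int_{|t|\le2}\Bigl(\frac{\sigma}{|q|}\Bigr)^{\delta}dt
\le C\sigma^\delta .
$$
By \eqref{growth} this is at most $C\bigl((R/\rho)^{\delta/2}+\rho^\delta\bigr)$,
which has a bounded sum over dyadic $\rho\in(R,\frac12]$.
\end{proof}

The second lemma says that, in the absence of oscillation, $b(\psi(t))$ may be
treated as a radial function.

\begin{lemma}\label{rays}
For every measurable $\Omega\subset S$ and $0<A\le B\le1$,
$$
\int_{A\le|t|\le B,\ t/|t|\in\Omega}b(\psi(t))K(t)\,dt
=\Bigl(\int_\Omega K\,d\omega\Bigr)\int_A^Bb(s^\ell)\,\frac{ds}s+O(1).
$$
\end{lemma}

\begin{proof}
Fix $\omega\in S$ with $p=P(\omega)>0$, and let $h(s)=\psi(s\omega)$. We use
polar coordinates. Since $\log P\in L^1(S)$, it is enough to prove
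\begin{equation}\label{oneray}
\int_A^Bb(h(s))\,\frac{ds}s=\int_A^Bb(s^\ell)\,\frac{ds}s+O(1+|\log p|).
\end{equation}
By \eqref{taylor}, $h(s)=ps^\ell(1+O(s/p))$ and
$sh'(s)=\ell ps^\ell(1+O(s/p))$. So there is a constant $c_0>0$ such that, for
$s\le \min(1,c_0p)$,
$$
\frac12\le\frac{h(s)}{ps^\ell}\le2,\qquad h'(s)>0,\qquad
\frac1s=\frac{h'(s)}{\ell h(s)}+O\Bigl(\frac1p\Bigr).
$$
The range $c_0p\le s\le1$ contributes at most $|\log(c_0p)|$ to either integral
in \eqref{oneray}. We may therefore assume $B\le c_0p$. Then
$$
\int_A^Bb(h(s))\,\frac{ds}s=\frac1\ell\int_{h(A)}^{h(B)}b(u)\,\frac{du}u+O(1).
$$
Moving the endpoints to $A^\ell$ and $B^\ell$ costs $O(1+|\log p|)$. The
substitution $u=s^\ell$ now gives \eqref{oneray}.
\end{proof}

Now assume that $E$ has codimension at least $2$. If $a_1(\xi)=0$ for some
$\xi\ne0$, then the terms of degree $\ell-1$ in \eqref{id} show that
$w\cdot\nabla P\equiv0$ for all $w\perp\xi$. Then $P$ is a multiple of
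$(\xi\cdot t)^\ell$ and $E$ is a hyperplane, which is excluded. So $a_1$ is a
norm, and
$$
c|\xi|R\le a_1(\xi)R\le N(R)\le1 .
$$
For $\epsilon\le R$, replacing $e^{i\xi\cdot t}$ by $1$ therefore changes
$m(\epsilon,R)$ by $O(|\xi|R)=O(1)$. Lemma~\ref{rays} with $\Omega=S$ gives
$|m(\epsilon,R)|\le C$. Together with Lemma~\ref{outer} this proves
\eqref{goal}, and with it Theorem~\ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}

Let $E=v^\perp$. For $e\in E$ and $0<s<1$, convexity gives
$$
P(t+e)\le(1-s)P\Bigl(\frac t{1-s}\Bigr)+sP\Bigl(\frac es\Bigr)
=(1-s)^{1-\ell}P(t).
$$
Hence $P(t+e)\le P(t)$, and equality holds because $-e\in E$. Thus $P$ is a
positive multiple of $(v\cdot t)^\ell$. We rotate the coordinates and absorb a
constant factor of $\psi$ into $b$ and $\varphi$, so that $P(t)=t_1^\ell$. The
integrals of $K$ over the hemispheres $\{\pm\omega_1>0\}$ are $\pm\kappa$ for
some number $\kappa$, and \eqref{cancel} says that $\kappa=0$.

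Along the first axis, $\psi(se_1)=(s\,u(s))^\ell$ for small $s$, with $u$ smooth
and $u(0)=1$. Let $y$ be the local inverse of $s\mapsto s\,u(s)$, extended in
any way to a continuous real function on $\R$. Then
$$
y(\lambda)=\lambda+O(\lambda^2)\quad(|\lambda|\le1),\qquad
\psi(y(\lambda)e_1)=\lambda^\ell\quad(|\lambda|\text{ small}).
$$

\begin{lemma}\label{curve}
For $0<\epsilon\le R$,
$$
m(\epsilon,R)=\kappa\int_\epsilon^Rb(s^\ell)
\bigl(e^{i\xi_1y(s)}-e^{i\xi_1y(-s)}\bigr)\frac{ds}s+O(1).
$$
\end{lemma}

\begin{proof}
For $\pm t_1>0$ put $t^*=y\bigl(\pm|\psi(t)|^{1/\ell}\bigr)e_1$. We claim that
if the constant $c_1\in(0,1)$ is small enough, then for $t=s\omega$,
\begin{equation}\label{chord}
|\xi\cdot(t-t^*)|\le C\,\frac sR\,|\omega_1|^{1-\ell}
\qquad\text{when }0<s\le c_1R\,\omega_1^\ell .
\end{equation}
In this range $s\le c_1$ and $s^{\ell+1}\le c_1t_1^\ell$, so
$\psi(t)=t_1^\ell(1+O(c_1))$ by \eqref{taylor}. For small $c_1$ it follows that
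$$
\psi(t^*)=\psi(t),\qquad \tfrac12\le t_1^*/t_1\le2 .
$$
Let $w=t-t^*$. By Rolle's theorem, $w\cdot\nabla\psi(z)=0$ at some point $z$ of
the segment joining $t^*$ to $t$. We have $|w|\le3s$, $|z|\le2s$ and
$|z_1|\ge|t_1|/2$. Since $s^\ell\le c_1|t_1|^{\ell-1}$, for small $c_1$ we get
$$
|\partial_1\psi(z)|\ge\ell|z_1|^{\ell-1}-Cs^\ell\ge c\,|t_1|^{\ell-1}.
$$
Now evaluate \eqref{id} at $z$ with $j=1$, and use \eqref{scaled} with
$\rho=s$:
$$
c\,|t_1|^{\ell-1}\,|\xi\cdot w|\le\sum_k|F_{1k}(z)|\,|w_k|
\le Cs^{\ell-1}N(s).
$$
As $N(s)\le s/R$, this proves \eqref{chord}.

Replace $e^{i\xi\cdot t}$ by $e^{i\xi\cdot t^*}$ in $m(\epsilon,R)$. By
\eqref{chord}, the error is at most
$$
C\int_S\left(\int_0^{c_1R\omega_1^\ell}\frac sR\,|\omega_1|^{1-\ell}\,\frac{ds}s
+\int_{c_1R\omega_1^\ell}^R\frac{ds}s\right)d\omega
\le C\int_S\Bigl(1+\log\frac1{|\omega_1|}\Bigr)d\omega\le C .
$$
On the half-space $\pm t_1>0$ the new integrand is $b_\pm(\psi(t))K(t)$, where
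$$
b_\pm(r)=b(r)\exp\bigl(i\xi_1y(\pm|r|^{1/\ell})\bigr).
$$
It remains to apply Lemma~\ref{rays} to $b_+$ and $b_-$ on the two hemispheres.
\end{proof}

If $\kappa=0$, Lemmas~\ref{outer} and~\ref{curve} give \eqref{goal}. This proves
that \eqref{cancel} is sufficient.

Suppose next that $\kappa\ne0$. Take $\xi=(\tau^2,\tau,0,\dots,0)$ with
$\tau\ge2$. Since $P=t_1^\ell$, we have $a_1(\xi)=\ell\tau$, while
$a_\nu(\xi)\le C\tau^2$ for $2\le\nu\le L$. Hence
$$
\tau\rho\le N(\rho)\le C(\tau\rho+\tau^2\rho^2)\qquad(0<\rho\le\tfrac12),
$$
and so $c/\tau\le R\le1/\tau$. In the integral of Lemma~\ref{curve} we may
therefore replace $R$ by $1/\tau$. We may also replace $y(\pm s)$ by $\pm s$,
because $\int_0^{1/\tau}\tau^2s\,ds\le1$. Finally we may discard
$s\le\tau^{-2}$, because $|\sin(\tau^2s)|\le\tau^2s$. Each step costs $O(1)$.
With Lemma~\ref{outer} we obtain, for $\epsilon\le\min(R,\tau^{-2})$,
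\begin{equation}\label{sine}
m(\epsilon,1)=2i\kappa\int_{\tau^{-2}}^{\tau^{-1}}b(s^\ell)\sin(\tau^2s)\,
\frac{ds}s+O(1).
\end{equation}

Let $\tau_j=2^{3^j}$ for $j\geq1$. The intervals
$I_j=[\tau_j^{-2\ell},\tau_j^{-\ell}]$ are disjoint and accumulate only at $0$.
Choose real functions $\varphi_j\in C_c^\infty(0,\infty)$, with disjoint
supports, such that $\varphi_j(r)=r^{1/\ell}$ on $I_j$. Put
$$
\varphi=\sum_j\theta_j\varphi_j,\qquad \theta_j=2^{-j}\|\varphi_j\|_{C^j}^{-1}.
$$
Then $\varphi\in C^\infty(\R)$ and $\varphi(0)=0$. Take $\tau=\tau_j$,
$\gamma=\tau_j^2/\theta_j$ and $b=e^{i\gamma\varphi}$. On the range of
integration in \eqref{sine} we have $b(s^\ell)=e^{i\tau^2s}$. The imaginary
part of the integral is therefore
$$
\int_1^{\tau_j}\frac{\sin^2r}{r}\,dr,
$$
which tends to infinity with $j$.

Since $|\Gamma(t)|=O(|t|)$ and $K$ has mean zero, $m(\epsilon,1)$ converges as
$\epsilon\to0$, locally uniformly in $(\xi,\gamma)$. The limit is continuous,
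and it is the multiplier of $H$ at $-(\xi,\gamma)$. We have just shown that it
is unbounded. Hence $H$ is not bounded on $L^2$, and the proof of
Theorem~\ref{t2} is complete. \qed

\section{Appendix}

We prove \eqref{RS}. The polynomials of degree at most $M$ form a space of
finite dimension, so there is a point $t_0$ with $|t_0|\le2$ and
$|q(t_0)|\ge c_{d,M}$. For each $\omega\in S$ we can factor
$$
q(t_0+s\omega)=q(t_0)\prod_\nu(1-s/z_\nu),
$$
with at most $M$ nonzero complex numbers $z_\nu$. For $0\le s\le4$, the
quantity $|1-s/z|$ is at least $\frac12$ if $|z|\ge8$, and at least
$|s-\operatorname{Re}z|/8$ otherwise. Thus $\int_0^4|1-s/z|^{-1/2}\,ds$ is
bounded independently of $z$. H\"older's inequality gives
$$
\int_0^4|q(t_0+s\omega)|^{-1/(2M)}\,ds\le C_{d,M},
$$
and \eqref{RS} follows by using polar coordinates centered at $t_0$. \qed

\end{document}
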